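\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\title{Intractability of Stable Matchings in Unimodular Hypergraphs:\\ A Game-Theoretic Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of finding a stable $b$-matching in a hypergraph whose incidence matrix is totally unimodular. Scarf's lemma guarantees an integral solution, but whether one can be found in polynomial time was left open, even for University Dual Admission, where a student must be accepted both by a university and by one of its programs. We show that the problem is PPAD-complete. First, we introduce a game whose mixed Nash equilibria (NE) can always be rounded to pure NE, and prove that its pure NE are nevertheless PPAD-hard to find. Then, we build a dual admission market whose stable matchings map onto these pure NE. All its capacities are at most two, which is best possible, and all its preference lists have length at most ten. We also prove PPAD-completeness for interval hypergraphs. Finally, we show that hardness survives when the algorithm may change every program and university capacity by any fixed number of seats. In particular, the near-feasible stable matchings with couples whose existence was proved by Nguyen and Vohra are PPAD-hard to compute.
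\end{abstract}

\section{Introduction}

In many matching markets, a single placement needs the consent of more than two parties. In dual higher education, a student studies at a university while training in a program run by a partner company, and the two institutions have their own quotas and their own rankings of the applicants. A similar situation arises when hospitals share a regional cap, or when a couple applies to two hospitals at once. Such markets are modeled by hypergraphs. The vertices are agents with capacities and preferences, the hyperedges are possible contracts, and a matching is stable if no unsigned contract is welcome to all of its parties.

When the hypergraph is a bipartite graph, a stable matching exists and deferred acceptance finds one \cite{GS}. In general only a fractional stable matching is guaranteed, by Scarf's lemma \cite{Scarf,AF}. Between these cases lie the \emph{unimodular} hypergraphs, whose incidence matrices are totally unimodular. For them the solution given by Scarf's lemma is integral, so a stable matching exists for all capacities and all preferences. Bir\'o, Cs\'aji, and Schlotter \cite{BCS} observed that dual admission belongs to this class. They solved several subclasses and left open whether stable matchings in unimodular hypergraphs, or in dual admission markets, can be found in polynomial time.

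In this work, we answer this question negatively, unless every problem in PPAD can be solved in polynomial time. The class PPAD \cite{Pap94} captures the complexity of approximating Brouwer fixed points and mixed Nash equilibria (NE). The known PPAD-hardness proofs for stable matchings store probabilities in the fractional values of contracts. That is not possible here, since a solution may be taken to be a $0/1$ vector. Total unimodularity also excludes the chordless odd cycles that usually supply negative feedback in such proofs.

We get around this obstacle with a threshold game. Etesami and Srikant \cite{ES} identify the stable matchings of a marriage market with the pure NE of a game, and show that a mixed NE in which every woman receives a proposal can be rounded to a pure one. They use this connection to bring learning algorithms from games to markets. Their viewpoint suggests also bringing hardness from games to markets. We define a game in which rounding always succeeds, as the integrality of the market suggests it should, but in which a rounded profile still records who was mixing. We then realize that game by a market.

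\subsection{Related Work}

Kintali et al.\ \cite{KPRST} proved that the computational version of Scarf's lemma and the fractional stable hypergraph matching problem are PPAD-complete. The latter result was extended to bounded degrees and small hyperedges in \cite{IK,Csaji}, and \cite{Csaji} also treats fractional solutions for markets with couples. These results concern general hypergraphs, in which an integral stable matching need not exist.

For unimodular hypergraphs, the known results on finding a stable matching are algorithms for special cases. The work in \cite{BCS}, which is the closest to ours, gives polynomial algorithms for laminar hypergraphs and for interval hypergraphs with hyperedges of bounded size. It also shows that optimizing over stable matchings is NP-hard, which leaves open the cost of finding one. Scarf's algorithm can be made polynomial for stable marriage \cite{FHS} and, with unit capacities, for arborescence hypergraphs \cite{CFHS}, which include interval hypergraphs. Nested quotas are tractable if the rankings attached to them are consistent \cite{BFIM,Fleiner}. To our knowledge, no PPAD-hardness result was known for any class of unimodular hypergraphs.

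Another way to secure an integral solution is to adjust the capacities. Nguyen and Vohra \cite{NV} proved that every market with couples has a stable matching after each hospital's capacity is changed by at most two. Their proof starts from Scarf's lemma and gives no polynomial running time. A polynomial algorithm is known when the couples' preferences are suitably restricted \cite{CMMT}.

Our reductions start from the \textsc{Pure-Circuit} problem of Deligkas, Fearnley, Hollender, and Melissourgos \cite{DFHM}. The game we use is a variant of the threshold games of Papadimitriou and Peng \cite{PP}. The principle that pure equilibria obtained by rounding can inherit PPAD-hardness appears, for approximate equilibria of Lipschitz games, in \cite{GK}.

\subsection{Contributions and Organization}

\emph{Our main result is that total unimodularity guarantees a stable matching but does not make it easy to find.} More specifically:
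\begin{itemize}
\item[(i)] We extend the game formulation of \cite{ES} to dual admission. We also introduce \emph{pool games}, in which every mixed NE rounds to a pure NE, and show that their equilibria are PPAD-hard to find, even approximately.
\item[(ii)] We prove that finding a stable matching in a dual admission market is PPAD-complete (Theorem~\ref{thm:main}). This holds with capacities at most two and with each university disagreeing with its programs on at most one pair of students. Neither restriction can be tightened without making the problem polynomial.
\item[(iii)] We prove that the problem is PPAD-complete for interval hypergraphs (Theorem~\ref{thm:interval}). Thus the algorithms of \cite{BCS,CFHS} are unlikely to extend to arbitrary capacities and interval lengths.
\item[(iv)] We prove that near-feasible stable matchings encode approximate mixed equilibria of pool games. They are therefore PPAD-hard to find, both in dual admission and with couples (Theorem~\ref{thm:near} and Corollary~\ref{cor:couples}).
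\end{itemize}

Section~\ref{sec:model} defines the markets and Section~\ref{sec:game} develops the games. Sections~\ref{sec:dual}, \ref{sec:interval}, and~\ref{sec:near} treat dual admission, intervals, and near-feasibility, respectively. Section~\ref{sec:conclusion} lists what remains open, including the case in which all capacities equal one. Membership in PPAD is verified in Appendix~\ref{appx:membership}.

\section{Problem Formulation}\label{sec:model}

\subsection{Stable Matchings in Hypergraphs}

A \emph{market} consists of a finite set $V$ of agents and a finite family $E$ of \emph{contracts}, each a nonempty subset of $V$. Two contracts may have the same agents. Let $E_v$ be the set of contracts containing $v$. Each agent $v$ has an integer capacity $b_v\ge1$ and a strict order $\succ_v$ on $E_v$. A \emph{matching} (usually called a $b$-matching) is a set $M\subseteq E$ with $|M\cap E_v|\le b_v$ for all $v$. Agent $v$ \emph{holds} the contracts in $M\cap E_v$, and is \emph{full} if it holds $b_v$ of them.

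\begin{definition}
Given a matching $M$ and a contract $e\notin M$, an agent $v\in e$ \emph{refuses} $e$ if it holds $b_v$ contracts that it prefers to $e$. The matching is \emph{stable} if every contract outside $M$ is refused by at least one of its agents.
\end{definition}

A market is \emph{unimodular} if its agent--contract incidence matrix is totally unimodular. The next statement is a routine consequence of Scarf's lemma and \cite{KPRST}; its existence part is noted in \cite{BCS}.

\begin{proposition}\label{prop:membership}
Every unimodular market has a stable matching, and finding one is in PPAD.
\end{proposition}
\begin{proof}
The proof is given in Appendix~\ref{appx:membership}.
\end{proof}

\subsection{Dual Admission and Interval Markets}

In a \emph{dual admission market}, the agents are students, programs, and universities. Students have capacity one, and each program belongs to one university. Every contract is a triple $\{s,p,u\}$ in which $p$ is a program of $u$. We require that a student has at most one contract with each university. Programs and universities may then be said to rank, hold, and refuse students. This is a special case of the model in \cite{BCS}, so our lower bounds apply to that model too.

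A \emph{direct} contract $\{s,u\}$ is shorthand for a triple whose program has capacity two and occurs in no other contract. Such a \emph{private} program is never full, so deleting it does not change the stable matchings.

In an \emph{interval market}, the agents are placed on a line and each contract is a set of consecutive agents. These are the subpath hypergraphs of \cite{BCS}.

Both classes are unimodular. In the first, the sets $E_v$ form two laminar families, one for the students and one for the institutions. In the second, the incidence matrix has consecutive ones in every column. Either property implies total unimodularity \cite{Schrijver}.

\section{A Game-Theoretic Formulation and the Complexity of Its Equilibria}\label{sec:game}

We work with two games. The first describes a market, and the second is the hard game that we will embed in it.

\subsection{Application Game}

Fix a dual admission market, and give each student $s$ utilities $\mu_e>0$, $e\in E_s$, consistent with $\succ_s$. Each student either abstains, for a payoff of $0$, or applies for one contract in $E_s$. A contract $e=\{s,p,u\}$ is \emph{open} if, for each $v\in\{p,u\}$, fewer than $b_v$ applications of other students are contracts that $v$ prefers to $e$. Applying for $e$ pays $\mu_e$ if $e$ is open and $-1$ otherwise. We identify a pure profile with the set of contracts applied for. The following extends \cite[Theorem~1]{ES}.

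\begin{theorem}\label{thm:application}
The pure NE of the application game are exactly the stable matchings.
\end{theorem}
\begin{proof}
Let $M$ be a pure NE. Every contract in $M$ is open, since its student could otherwise gain by abstaining. Applying this to the worst application at an institution $v$ shows that $v$ has at most $b_v$ applications. Thus $M$ is a matching. If the student of a contract $e\notin M$ does not refuse $e$, then $e$ is not open, for otherwise she would switch to it. So its program or its university refuses it, and $M$ is stable.

Now let $M$ be stable. Every contract in $M$ is open, so a student can gain only by switching to a contract $e\notin M$ that she does not refuse. Some institution $v$ refuses $e$. The $b_v$ better contracts held by $v$ belong to other students, because $e$ is her only contract with $v$. Hence $e$ is not open, and the switch is unprofitable.
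\end{proof}

We say that a student \emph{wants} a contract $e\notin M$ of hers if she is unmatched or prefers $e$ to her contract in $M$. The equilibrium condition that we use throughout is that every wanted contract is refused by its program or its university.

\subsection{Pool Game}

A \emph{pool game} $\cG$ has a set $I$ of players, partitioned into \emph{pools}. Each player $i$ \emph{watches} one pool $\omega(i)$, which is not her own, and has an integer threshold $\tau_i\ge1$. She chooses an action $x_i\in\{0,1\}$. For $y\in[0,1]^I$, the \emph{load} of a pool $P$ is $\ell_P(y)=\sum_{j\in P}y_j$. The payoff of player $i$ is
\[
x_i\big(\tau_i-\ell_{\omega(i)}(x)\big).
\]
Let $y_i$ be the probability that $i$ plays $1$. Since $i\notin\omega(i)$, her expected payoff is $y_i(\tau_i-\ell_{\omega(i)}(y))$. Therefore $y$ is a NE if and only if, for all $i$,
\begin{equation}\label{eq:NE}
\ell_{\omega(i)}(y)<\tau_i\ \Rightarrow\ y_i=1,
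\qquad\qquad
\ell_{\omega(i)}(y)>\tau_i\ \Rightarrow\ y_i=0.
\end{equation}

\begin{example}\label{ex:cycle}
Take three pools of two players each, arranged in a cycle. Let every player watch the next pool, with threshold $1$. A load below $1$ forces load $2$ on the previous pool, and a load above $1$ forces load $0$. As the cycle is odd, every NE has all three loads equal to $1$. One NE has $y_i=1/2$ for all $i$. There are also pure NE, in which exactly one player of each pool plays $1$. In them a pool acts as a single player who randomizes evenly.
\end{example}

The next theorem shows that this happens in general. It is the counterpart of the rounding theorem \cite[Theorem~2]{ES}, and explains why pool games can fit inside markets with integral solutions.

\begin{theorem}\label{thm:rounding}
Let $y$ be a NE of a pool game. There is $x\in\{0,1\}^I$ that agrees with $y$ on its integral coordinates and satisfies $\ell_P(x)=\lfloor\ell_P(y)\rfloor$ for every pool $P$. Every such $x$ is a pure NE.
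\end{theorem}
\begin{proof}
If the fractional coordinates in a pool sum to $\sigma$, set $\lfloor\sigma\rfloor$ of them to $1$ and the others to $0$. This gives $x$. If $\ell_{\omega(i)}(x)<\tau_i$, then $\ell_{\omega(i)}(y)<\tau_i$ because $\tau_i$ is an integer. So $y_i=1$, and hence $x_i=1$. If $\ell_{\omega(i)}(x)>\tau_i$, then $\ell_{\omega(i)}(y)>\tau_i$, so $x_i=y_i=0$.
\end{proof}

\subsection{Hardness of Equilibria}

We prove hardness for a weak solution concept, which will also serve in Section~\ref{sec:near}.

\begin{definition}
A pool game is \emph{standard} if all thresholds lie in $\{1,2\}$ and every pool has at most four members and at most four watchers. A vector $y\in[0,1]^I$ is a \emph{rough equilibrium} if, for all $i$,
\[
\ell_{\omega(i)}(y)\le\tau_i-\tfrac12\ \Rightarrow\ y_i\ge0.9,
\qquad\qquad
\ell_{\omega(i)}(y)\ge\tau_i+\tfrac12\ \Rightarrow\ y_i\le0.1.
\]
\end{definition}

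By \eqref{eq:NE}, every pure or mixed NE is a rough equilibrium.

An instance of \textsc{Pure-Circuit} has a set of nodes and a set of gates. Each gate involves three distinct nodes, and each node is an output of exactly one gate. A solution gives every node $g$ a value $\val(g)\in\{0,1,\bot\}$ subject to the following conditions.
\begin{itemize}
\item For a NOR gate with inputs $g,g'$ and output $h$: if both inputs have value $0$ then $\val(h)=1$, and if some input has value $1$ then $\val(h)=0$.
\item For a PURIFY gate with input $g$ and outputs $h,h'$: at least one output has a value in $\{0,1\}$, and if $\val(g)\in\{0,1\}$ then $\val(h)=\val(h')=\val(g)$.
\end{itemize}
Finding a solution is PPAD-complete \cite{DFHM}.

\begin{theorem}\label{thm:pool-hard}
Finding a rough equilibrium of a standard pool game is PPAD-hard. In particular, so is finding a pure NE.
\end{theorem}
\begin{proof}
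We may assume that each node is an input of at most one gate. Indeed, a node read by several gates can be replaced, in those gates, by distinct leaves of a binary tree of PURIFY gates rooted at it. The leaves agree with the root whenever its value is in $\{0,1\}$, and a gate's conditions refer only to such input values. So a solution of the new instance restricts to a solution of the old one.

We assign to each node $g$ a pool $P(g)$ and a number $\tau(g)\in\{1,2\}$. A \emph{reader} of $g$ is a player who watches $P(g)$ with threshold $\tau(g)$.
\begin{itemize}
\item For a NOR gate with inputs $g,g'$ and output $h$, create a pool $P(h)$ consisting of two readers of $g$ and two readers of $g'$. Set $\tau(h)=1$.
\item For a PURIFY gate with input $g$ and outputs $h,h'$, create a pool $Q$ consisting of two readers of $g$. Create a second pool $R$ of three players who watch $Q$ with threshold $1$. Set $P(h)=P(h')=R$, $\tau(h)=1$, and $\tau(h')=2$.
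\end{itemize}
No player watches her own pool. Every node has at most two readers, so the game is standard.

Given a rough equilibrium $y$, define
\[
\val(g)=\begin{cases}
1&\text{if }\ell_{P(g)}(y)\le\tau(g)-\frac12,\\
0&\text{if }\ell_{P(g)}(y)\ge\tau(g)+\frac12,\\
\bot&\text{otherwise.}
\end{cases}
\]
Each reader $i$ of $g$ has $y_i\ge0.9$ if $\val(g)=1$, and $y_i\le0.1$ if $\val(g)=0$.

Consider a NOR gate. If both inputs have value $0$, then $\ell_{P(h)}(y)\le0.4$ and $\val(h)=1$. If some input has value $1$, then $\ell_{P(h)}(y)\ge1.8$ and $\val(h)=0$.

Consider a PURIFY gate. If $\val(g)=1$, then $\ell_Q(y)\ge1.8$, so $\ell_R(y)\le0.3$ and both outputs have value $1$. If $\val(g)=0$, then $\ell_Q(y)\le0.2$, so $\ell_R(y)\ge2.7$ and both outputs have value $0$. Finally, the outputs cannot both have value $\bot$, since $\ell_R(y)$ would then lie in both $(\frac12,\frac32)$ and $(\frac32,\frac52)$.
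\end{proof}

\section{PPAD-Completeness for Dual Admission Markets}\label{sec:dual}

In this section, we turn a standard pool game $\cG$ into a dual admission market $\cM(\cG)$. The argument has three steps.
\begin{itemize}
\item Each player becomes a university with two seats. One seat goes to a program, and the university and the program disagree about who should take it. Lemma~\ref{lem:local} shows that the program prevails if nobody from outside asks for the other seat, and that the university prevails if two or more students do.
\item Each player who plays $1$ releases a student, who then applies to the universities of the players watching her pool. Lemma~\ref{lem:route} shows that every such university sees the load of the pool, shifted by its threshold.
\item Theorem~\ref{thm:correspondence} combines the two lemmas to recover the conditions \eqref{eq:NE}.
\end{itemize}

\subsection{Market Design}

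For each player $i$, the market has a university $u_i$ of capacity $2$, a program $p_i$ of $u_i$ of capacity $1$, and three students $a_i,c_i,f_i$. For each pool $P$, it has a university $z_P$ of capacity $1$.

The \emph{route} of $P$ is the following sequence of universities. First come the $u_i$ with $\omega(i)=P$ and $\tau_i=1$, in any order. Next comes $z_P$. Last come the $u_i$ with $\omega(i)=P$ and $\tau_i=2$, in any order. Every university lies on exactly one route. The students' contracts, from best to worst, are as follows.
\begin{itemize}
\item Student $a_i$ has the contract $\{a_i,p_i,u_i\}$, followed by direct contracts with all universities on the route of the pool containing $i$, in route order.
\item Student $c_i$ has only the contract $\{c_i,p_i,u_i\}$.
\item Student $f_i$ has a direct contract with $u_i$, followed by direct contracts with all later universities on the route of $\omega(i)$, in route order.
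\end{itemize}
Since $i\notin\omega(i)$, no student has two contracts with one university.

The \emph{visitors} of a university $w$ on the route of $P$ are the students $a_j$ with $j\in P$ and the students $f_j$ such that $u_j$ precedes $w$ on this route. The university $z_P$ ranks its visitors arbitrarily. The other rankings are
\begin{align*}
p_i:&\quad c_i\ \succ\ a_i,\\
u_i:&\quad a_i\ \succ\ (\text{visitors of $u_i$, in any order})\ \succ\ c_i\ \succ\ f_i.
\end{align*}
A route has at most five universities, so a student has at most six contracts. A university $u_i$ has at most seven visitors, and $z_P$ has at most eight. Hence all preference lists have length at most ten.

\subsection{Stable Matchings of the Market}

Given a matching $M$, define the action profile $x=x(M)$ by
\[
x_i=0\ \text{ if $p_i$ holds $a_i$},\qquad x_i=1\ \text{ otherwise}.
\]
A visitor \emph{reaches} $w$ if she does not hold a contract that she prefers to her contract with $w$. Equivalently, she either is held by $w$ or wants that contract. Let $r(w)$ be the number of visitors who reach $w$.

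\begin{lemma}\label{lem:local}
In a stable matching, the following hold for every player $i$ and every university $w$.
\begin{itemize}
\item[(a)] The program $p_i$ holds exactly one of $a_i$ and $c_i$.
\item[(b)] The university $w$ holds $\min\{r(w),1\}$ visitors, and $u_i$ holds $f_i$ if and only if $r(u_i)=0$.
\item[(c)] If $r(u_i)=0$ then $x_i=1$, and if $r(u_i)\ge2$ then $x_i=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The contract $\{a_i,p_i,u_i\}$ is the first choice of both $a_i$ and $u_i$. If it is not in $M$, then $p_i$ refuses it and so holds $c_i$. Since $p_i$ has capacity one, it holds exactly one of the two students.

(b) By (a), the university $u_i$ has one seat left for its visitors and $f_i$. The university $z_P$ also has one seat. Suppose that $r(w)\ge1$ and $w$ holds no visitor. Then some visitor wants her contract with $w$. If $w=z_P$, it holds nobody, and if $w=u_i$, it holds at most one better student, namely $a_i$. In neither case does $w$ refuse her, a contradiction. So $w$ holds exactly one visitor when $r(w)\ge1$, and then $f_i$ has no seat if $w=u_i$. If $r(w)=0$, then $w$ holds no visitor. For $w=u_i$ it then holds only one student better than $f_i$ and cannot refuse her. As $u_i$ is her first choice, it holds her.

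(c) If $r(u_i)=0$, then $u_i$ holds at most one student better than $c_i$, so it cannot refuse her. Neither can $p_i$, which ranks her first. Thus $p_i$ holds $c_i$, and $x_i=1$. If $r(u_i)\ge2$, then by (b) some visitor wants her contract with $u_i$. So $u_i$ refuses her and holds two better students. Both $c_i$ and $f_i$ rank below all visitors, so (a) shows that $p_i$ holds $a_i$. Thus $x_i=0$.
\end{proof}

\begin{lemma}\label{lem:route}
If a matching satisfies property (b) of Lemma~\ref{lem:local}, then for every player $i$,
\[
r(u_i)=\big(\ell_{\omega(i)}(x)-\tau_i+1\big)^+,
\]
where $t^+=\max\{t,0\}$.
\end{lemma}
\begin{proof}
The first university on the route of $P$ is reached exactly by the students $a_j$ with $j\in P$ and $x_j=1$. There are $\ell_P(x)$ of them. Now let $w'$ follow $w$ on the route. A visitor of $w$ reaches $w'$ if and only if she reaches $w$ and is not held there. The only other visitor of $w'$ is $f_j$, in the case $w=u_j$, and she reaches $w'$ if and only if $u_j$ does not hold her. By (b), the university $u_j$ keeps one visitor exactly when it lets $f_j$ go. Hence $r(w')=r(w)$ if $w=u_j$, and $r(w')=(r(w)-1)^+$ if $w=z_P$. The claim follows because $u_i$ precedes $z_{\omega(i)}$ when $\tau_i=1$ and follows it when $\tau_i=2$.
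\end{proof}

\begin{theorem}\label{thm:correspondence}
The map $M\mapsto x(M)$ sends the stable matchings of $\cM(\cG)$ onto the pure NE of $\cG$.
\end{theorem}
\begin{proof}
Let $M$ be stable. If $\ell_{\omega(i)}(x)<\tau_i$, then $r(u_i)=0$ by Lemma~\ref{lem:route}, so $x_i=1$ by Lemma~\ref{lem:local}(c). If $\ell_{\omega(i)}(x)>\tau_i$, then $r(u_i)\ge2$, so $x_i=0$. Thus $x$ satisfies \eqref{eq:NE}.

For the other direction, let $x$ be a pure NE. Let $p_i$ take $c_i$ if $x_i=1$, and $a_i$ if $x_i=0$. Then go through each route in order. When we come to $w$, all contracts that its visitors prefer to $w$ have been decided, so we know who reaches $w$. Let $w$ take its favorite visitor among them. If there is none and $w=u_i$, let it take $f_i$. The result is a matching $M$ with $x(M)=x$ that satisfies property (b). By Lemma~\ref{lem:route} and \eqref{eq:NE},
\begin{equation}\label{eq:converse}
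x_i=0\ \Rightarrow\ r(u_i)\ge1,
\qquad\qquad
r(u_i)\ge2\ \Rightarrow\ x_i=0.
\end{equation}
We check the four kinds of contracts that can lie outside $M$.
\begin{itemize}
\item If $\{a_i,p_i,u_i\}\notin M$, then $p_i$ holds $c_i$ and refuses it.
\item If $\{c_i,p_i,u_i\}\notin M$, then $x_i=0$. By \eqref{eq:converse}, $u_i$ holds $a_i$ and a visitor, and refuses it.
\item If $\{f_i,u_i\}\notin M$, then $u_i$ holds two other students and refuses it.
\item Suppose that $w$ does not hold one of its visitors. If she does not reach $w$, she refuses the contract herself. Otherwise $r(w)\ge2$ and $w$ holds a better visitor. If $w=z_P$, it refuses her. If $w=u_i$, it also holds $a_i$ by \eqref{eq:converse}, and again refuses her.
\end{itemize}
Hence $M$ is stable.
\end{proof}

\begin{theorem}\label{thm:main}
Finding a stable matching in a unimodular market is PPAD-complete. This holds already for dual admission markets in which all capacities are at most two, all preference lists have length at most ten, and each university disagrees with its programs on the order of at most one pair of students.
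\end{theorem}
\begin{proof}
Membership is Proposition~\ref{prop:membership}. The market $\cM(\cG)$ has the stated properties and is computable in polynomial time. Hardness follows from Theorems~\ref{thm:pool-hard} and~\ref{thm:correspondence}.
\end{proof}

\begin{remark}
The bounds on capacity and on disagreement are sharp. If all universities have capacity one, then deferred acceptance between students and universities, with the programs ignored, gives a stable matching. If no university disagrees with its programs, the quotas are nested and consistently ranked, and the algorithms of \cite{BFIM,Fleiner} apply.
\end{remark}

\begin{remark}
By Theorem~\ref{thm:application}, pure NE of the application game are also PPAD-hard to find. So, unless PPAD is solvable in polynomial time, no efficiently computable deterministic dynamics reaches a stable dual admission in polynomially many rounds, even with full information. By Appendix~\ref{appx:membership}, the computational version of Scarf's lemma is PPAD-hard for totally unimodular constraint matrices.
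\end{remark}

\section{PPAD-Completeness for Interval Markets}\label{sec:interval}

We next place $\cM(\cG)$ on a line. A contract must then pass through agents that have nothing to do with it. We make this harmless by padding the market so that the number of signed contracts passing through each agent is known in advance.

Delete the private programs. Let $s_1,\ldots,s_n$ be the students and $w_1,\ldots,w_m$ the universities. Each $w_k$ now has at most one program, which we call $q_k$. Arrange the agents from left to right as
\[
s_1,\ \ldots,\ s_n,\ w_m,\ q_m,\ w_{m-1},\ q_{m-1},\ \ldots,\ w_1,\ q_1,
\]
omitting the programs that do not exist. The interval market $\cM'$ has two kinds of contracts.
\begin{itemize}
\item Each contract of $\cM(\cG)$ is replaced by the smallest interval containing its agents. We call these contracts \emph{original}.
\item Each student $s_j$ gets one \emph{pad} $[s_j,s_n]$, and each university $w_k$ gets $b_{w_k}$ pads $[w_m,w_k]$.
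\end{itemize}
The \emph{own} contracts of an agent $v$ are its pads and the original contracts that contained $v$ in $\cM(\cG)$. All other contracts containing $v$ are its \emph{transit} contracts.

Define the predecessors $\pi(s_j)=s_{j-1}$ and $\pi(w_k)=\pi(q_k)=w_{k-1}$. By the choice of the order, the transit contracts of $v$ are exactly the contracts containing $\pi(v)$. The agents $s_1,w_1,q_1$ have no predecessor and no transit contracts, and for them we read $b'_{\pi(v)}=0$ below. The new capacities are
\[
b'_v=b'_{\pi(v)}+b_v.
\]
Each agent ranks its transit contracts first, then its own original contracts in their old order, and its pads last. The orders within the first and last groups are arbitrary.

\begin{lemma}\label{lem:interval}
If $M'$ is a stable matching of $\cM'$, then its original contracts form a stable matching $M$ of $\cM(\cG)$.
\end{lemma}
\begin{proof}
An agent $v$ holds at most $b'_{\pi(v)}<b'_v$ transit contracts, and it ranks all other contracts below them. So no agent refuses a transit contract.

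We claim that every student and every university $v$ is full, and argue by induction along $\pi$. If all $b_v$ pads of $v$ lie in $M'$, then $v$ holds these and $b'_{\pi(v)}$ transit contracts, so it is full. Otherwise some pad of $v$ is refused. This pad is a transit contract for every other agent containing it. Hence it is refused by $v$, and again $v$ is full.

Every predecessor is a student or a university. Therefore every agent $v$ holds exactly $b'_{\pi(v)}$ transit contracts, and at most $b_v$ own contracts. This shows that $M$ is a matching. An original contract $e\notin M$ is refused in $\cM'$ by an agent $v$ for which it is an own contract. Then $v$ holds $b'_v-b'_{\pi(v)}=b_v$ own contracts better than $e$. None of them is a pad, so $v$ also refuses $e$ in $\cM(\cG)$.
\end{proof}

\begin{theorem}\label{thm:interval}
Finding a stable matching in an interval market is PPAD-complete, even if the capacities are written in unary and the sets $E_v$ form two chains under inclusion.
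\end{theorem}
\begin{proof}
In $\cM'$, the sets $E_v$ of the students form one chain and those of the institutions form another. All capacities are at most $\max\{n,2m\}$. Now apply Lemma~\ref{lem:interval}, Theorems~\ref{thm:pool-hard} and~\ref{thm:correspondence}, and Proposition~\ref{prop:membership}.
\end{proof}

\begin{remark}
Repeated intervals are not essential for hardness. One can give each contract its own left endpoint by inserting new agents whose capacities exceed the number of contracts. Such agents never refuse anything.
\end{remark}

\section{Hardness of Near-Feasible Stable Matchings}\label{sec:near}

Theorem~\ref{thm:main} uses very small capacities, so one might hope to avoid it by adding or removing a few seats. We show that this does not help. After the market is replicated, a matching that is stable for slightly different capacities describes an approximate mixed equilibrium of the pool game.

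For an integer $N\ge1$, let $\cM_N(\cG)$ have $N$ copies of each student of $\cM(\cG)$, each with the same preferences as the original. The capacity of every program and university is multiplied by $N$. These agents rank copies of different students as before, and copies of one student arbitrarily.

\begin{lemma}\label{lem:near}
Change each program and university capacity of $\cM_N(\cG)$ by at most $N/20$, and let $M$ be stable for the new capacities. Let $y_i$ be the fraction of the copies of $a_i$ that $p_i$ does not hold. Then $y$ is a rough equilibrium of $\cG$.
\end{lemma}
\begin{proof}
Put $\eta=1/20$ and measure all numbers of students in units of $N$. A private program has $N$ contracts and capacity above $N$, so it is never full. Define visitors and $r(w)$ as before, now counting copies. Fix a player $i$. Let $\alpha,\gamma,\phi$ be the amounts of $a_i,c_i,f_i$ held by $u_i$, and let $h$ be the amount of visitors it holds. Then $y_i=1-\alpha$ and $h\le r(u_i)$.

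We first show that
\begin{equation}\label{eq:seats}
|\alpha+\gamma-1|\le\eta,
\qquad\qquad
|h+\phi-1|\le2\eta.
\end{equation}
The university $u_i$ cannot refuse a copy of $a_i$, since only other such copies rank higher. So either $\alpha=1$ or $p_i$ is full. Together with the capacity of $p_i$, this gives the first bound. The capacity of $u_i$ then gives $h+\phi\le1+2\eta$. Also, either $\phi=1$, or $u_i$ refuses a copy of $f_i$ and is full. In the latter case $h+\phi\ge(2-\eta)-(1+\eta)$. This proves the second bound.

Next, we show that
\begin{equation}\label{eq:response}
r(u_i)<1-2\eta\ \Rightarrow\ y_i\ge1-2\eta,
\qquad\qquad
r(u_i)>1+2\eta\ \Rightarrow\ y_i\le\eta.
\end{equation}
In the first case $\alpha+\gamma+h<2-\eta$, so $u_i$ refuses no copy of $c_i$. Hence either $\gamma=1$, or $p_i$ refuses a copy of $c_i$ and is filled by such copies. Either way $\gamma\ge1-\eta$, and \eqref{eq:seats} gives $\alpha\le2\eta$. In the second case $h<r(u_i)$ by \eqref{eq:seats}, so $u_i$ refuses a visitor. All students held by $u_i$ rank above her. Thus $\gamma=0$, and \eqref{eq:seats} gives $\alpha\ge1-\eta$.

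Finally, we follow the route of a pool $P$. At its first university, $r=\ell_P(y)$. Passing a university $u_j$ changes $r$ by $1-\phi-h$, where $\phi$ and $h$ now refer to $j$. By \eqref{eq:seats}, this change is at most $2\eta$ in absolute value. The university $z_P$ either holds all visitors who reach it or is full. So passing it changes $r$ to $(r-\kappa)^+$, where its capacity $\kappa$ satisfies $|\kappa-1|\le\eta$. At most three universities $u_j$ precede $u_i$, and $t\mapsto(t-1)^+$ is $1$-Lipschitz. Therefore
\[
\Big|r(u_i)-\big(\ell_{\omega(i)}(y)-\tau_i+1\big)^+\Big|\le7\eta=0.35.
\]
If $\ell_{\omega(i)}(y)\le\tau_i-\frac12$, then $r(u_i)\le0.85$, and \eqref{eq:response} gives $y_i\ge0.9$. If $\ell_{\omega(i)}(y)\ge\tau_i+\frac12$, then $r(u_i)\ge1.15$, and \eqref{eq:response} gives $y_i\le0.05$.
\end{proof}

\begin{theorem}\label{thm:near}
Fix an integer $k\ge1$. Given a dual admission market, it is PPAD-hard to find new program and university capacities, each within $k$ of the given one, together with a matching that is stable for them. This holds even if all the given capacities of programs and universities equal $20k$ or $40k$.
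\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:near} with $N=20k$, and then Theorem~\ref{thm:pool-hard}.
\end{proof}

In particular, the problem stays hard if every such capacity may be changed by $2.5\%$.

In a \emph{market with couples}, each couple ranks pairs of hospitals, and each hospital has a capacity and ranks individual doctors. Suppose that the two hospitals in a pair are always distinct, and that no two pairs on one couple's list share a hospital. Then a couple blocks with a pair exactly when it prefers that pair to its assignment and each of the two hospitals has a free seat or prefers its applicant to a doctor it holds.

\begin{corollary}\label{cor:couples}
Fix an integer $k\ge1$. Given a market with couples, it is PPAD-hard to find new hospital capacities, each within $k$ of the given one, together with a matching that is stable for them. This holds even if all capacities are at most $40k$ and the market has a stable matching for its original capacities.
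\end{corollary}
\begin{proof}
Start from $\cM_{20k}(\cG)$, with its private programs included. Regard every program and every university as a hospital, and every student as a couple. A contract $\{s,p,u\}$ becomes the pair that sends the first member of $s$ to $p$ and the second member to $u$. Programs rank first members, and universities rank second members, as they ranked the students. The two assumptions above hold, so the two markets have the same stable matchings for every choice of capacities. Hardness follows as in Theorem~\ref{thm:near}, and existence follows from Proposition~\ref{prop:membership}.
\end{proof}

Taking $k=2$ shows that the theorem of Nguyen and Vohra \cite{NV} has no polynomial-time version, unless every problem in PPAD can be solved in polynomial time.

\section{Conclusions}\label{sec:conclusion}

We showed that finding a stable $b$-matching in a unimodular hypergraph is PPAD-complete, already for dual admission with capacities at most two and for interval hypergraphs. Allowing a bounded change of capacities does not remove the difficulty. The proofs view stable matchings as pure equilibria of a game whose mixed equilibria can be rounded. One seat on which a university and its program disagree is enough to represent an indifferent player.

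We leave the following questions open.
\begin{itemize}
\item Our results do not settle the case in which all capacities equal one. There the problem is a special case of finding a kernel in a clique-acyclic superorientation of a perfect graph. Such a kernel always exists \cite{BG}, and polynomial algorithms are known for some classes \cite{PIM}. Our construction uses the second seat essentially, because $u_i$ refuses $c_i$ only when it holds both $a_i$ and a visitor.
\item The interval markets of Section~\ref{sec:interval} have capacities that grow with the instance. We do not know whether bounded capacities suffice for hardness on a line.
\item We did not optimize the constant $2.5\%$. It would be useful to find the smallest relative change of capacities that permits a polynomial algorithm, and to decide whether learning dynamics such as those of \cite{ES} can attain it.
\end{itemize}

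\begin{thebibliography}{99}
\bibitem{GS} D.~Gale and L.~S. Shapley, ``College admissions and the stability of marriage,'' \emph{American Mathematical Monthly}, vol.~69, 1962.
\bibitem{Scarf} H.~E. Scarf, ``The core of an $N$ person game,'' \emph{Econometrica}, vol.~35, 1967.
\bibitem{AF} R.~Aharoni and T.~Fleiner, ``On a lemma of Scarf,'' \emph{Journal of Combinatorial Theory, Series B}, vol.~87, 2003.
\bibitem{BCS} P.~Bir\'o, G.~Cs\'aji, and I.~Schlotter, ``Stable hypergraph matching in unimodular hypergraphs,'' in \emph{Proc.\ ICALP}, 2025.
\bibitem{Pap94} C.~H. Papadimitriou, ``On the complexity of the parity argument and other inefficient proofs of existence,'' \emph{Journal of Computer and System Sciences}, vol.~48, 1994.
\bibitem{ES} S.~R. Etesami and R.~Srikant, ``Decentralized and uncoordinated learning of stable matchings: A game-theoretic approach,'' arXiv:2407.21294, 2024.
\bibitem{KPRST} S.~Kintali, L.~J. Poplawski, R.~Rajaraman, R.~Sundaram, and S.-H. Teng, ``Reducibility among fractional stability problems,'' \emph{SIAM Journal on Computing}, vol.~42, 2013.
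\bibitem{IK} T.~Ishizuka and N.~Kamiyama, ``On the complexity of stable fractional hypergraph matching,'' in \emph{Proc.\ ISAAC}, 2018.
\bibitem{Csaji} G.~Cs\'aji, ``On the complexity of stable hypergraph matching, stable multicommodity flow and related problems,'' \emph{Theoretical Computer Science}, vol.~931, 2022.
\bibitem{FHS} Y.~Faenza, C.~He, and J.~Sethuraman, ``Scarf's algorithm and stable marriages,'' arXiv preprint, 2023.
\bibitem{CFHS} K.~Chandrasekaran, Y.~Faenza, C.~He, and J.~Sethuraman, ``Scarf's algorithm on arborescence hypergraphs,'' in \emph{Proc.\ ICALP}, 2025.
\bibitem{BFIM} P.~Bir\'o, T.~Fleiner, R.~W. Irving, and D.~F. Manlove, ``The college admissions problem with lower and common quotas,'' \emph{Theoretical Computer Science}, vol.~411, 2010.
\bibitem{Fleiner} T.~Fleiner, ``A fixed-point approach to stable matchings and some applications,'' \emph{Mathematics of Operations Research}, vol.~28, 2003.
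\bibitem{NV} T.~Nguyen and R.~Vohra, ``Near-feasible stable matchings with couples,'' \emph{American Economic Review}, vol.~108, 2018.
\bibitem{CMMT} G.~Cs\'aji, D.~Manlove, I.~McBride, and J.~Trimble, ``Couples can be tractable: New algorithms and hardness results for the hospitals/residents problem with couples,'' in \emph{Proc.\ IJCAI}, 2024.
\bibitem{DFHM} A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos, ``Pure-Circuit: Tight inapproximability for PPAD,'' \emph{Journal of the ACM}, vol.~71, 2024.
\bibitem{PP} C.~Papadimitriou and B.~Peng, ``Public goods games in directed networks,'' in \emph{Proc.\ ACM EC}, 2021.
\bibitem{GK} P.~W. Goldberg and M.~Katzman, ``PPAD-complete approximate pure Nash equilibria in Lipschitz games,'' \emph{Theoretical Computer Science}, 2023.
\bibitem{Schrijver} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
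\bibitem{BG} E.~Boros and V.~Gurvich, ``Perfect graphs are kernel solvable,'' \emph{Discrete Mathematics}, vol.~159, 1996.
\bibitem{PIM} A.~Pass-Lanneau, A.~Igarashi, and F.~Meunier, ``Perfect graphs with polynomially computable kernels,'' \emph{Discrete Applied Mathematics}, vol.~272, 2020.
\end{thebibliography}

\appendix
\section{Proof of Proposition~\ref{prop:membership}}\label{appx:membership}

We use Scarf's lemma in the following form. Let $B$ be a nonnegative $d\times D$ matrix whose first $d$ columns form the identity matrix. Let $b\ge0$ be such that $\{\xi\ge0:B\xi=b\}$ is bounded. Let $C$ be a $d\times D$ matrix with $C_{ii}\le C_{ik}\le C_{ij}$ for all distinct $i,j\le d$ and all $k>d$. Then there is a set $J$ of $d$ columns such that:
\begin{itemize}
\item[(1)] the system $B\xi=b$ has a nonnegative solution supported on $J$;
\item[(2)] for every column $k$, some row $i$ satisfies $C_{ik}\le C_{ij}$ for all $j\in J$.
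\end{itemize}
Existence is due to Scarf \cite{Scarf}, and finding $J$ is in PPAD \cite{KPRST}. The encoding below follows Aharoni and Fleiner \cite{AF}.

\begin{proof}
Add to each contract an auxiliary agent of capacity one that occurs in no other contract. This appends unit rows to the incidence matrix, so the new matrix $A$ is totally unimodular. Let $B=[\,I\mid A\,]$, with one slack column per agent, and let $b$ be the vector of capacities. In row $v$ of $C$, put $0$ in the slack column of $v$ and $|E|+2$ in the other slack columns. In the column of a contract $e$, put $|E|+1$ if $v\notin e$. If $v\in e$, put the position of $e$ in the list of $v$, counting from the worst and starting at $1$.

Given $J$, the nonnegative solutions of $B\xi=b$ supported on $J$ form a nonempty face of an integral polytope. Compute a vertex of this face by linear programming. Because of the auxiliary agents, its contract coordinates lie in $\{0,1\}$, and they define a matching $M\subseteq J$.

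Let $e\notin M$, and let $v$ be the row given by (2) for column $e$. Since $C_{ve}\ge1$, the slack column of $v$ is not in $J$. Thus $v$ is full. Every contract $f$ held by $v$ satisfies $C_{ve}\le C_{vf}\le|E|$, and there is at least one such contract. It follows that $v\in e$ and that $v$ prefers every contract it holds to $e$. The auxiliary agent of $e$ holds nothing, so $v$ is an agent of the original market, and it refuses $e$. Hence $M$ is stable.
\end{proof}

\end{document}
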